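\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title{Degree and Betti numbers of curves and their tangent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Betti numbers of curves in terms of their degree, without assuming that the graded rings involved are Cohen--Macaulay. The $i$-th Betti number of a nondegenerate reduced connected projective curve of degree $w$ is shown to be at most $i\binom{w}{i+1}$. We prove the same bound, with the multiplicity in place of $w$, for the tangent cone of any one-dimensional Cohen--Macaulay local ring. Both bounds are sharp, and we determine when they are attained. We then prove the interval completion conjecture of Herzog and Stamate, over any field and in every homological degree: the Betti numbers of the tangent cone of a numerical semigroup ring do not decrease when the semigroup is replaced by its interval completion.
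\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $K$ is a field and $S=K[t_0,\ldots,t_n]$ carries its standard grading. The {\it Betti numbers\/} of a finitely generated graded $S$-module $M$ are $\beta_i(M)=\dim_K{\rm Tor}^S_i(M,K)$. For positive integers $i$ and $w$ we put
$$
N_i(w):=i\binom{w}{i+1}.
$$
These are the Betti numbers of the rational normal curve of degree $w$. They bound the Betti numbers of any minimally presented Cohen--Macaulay ring of degree $w$; see \cite{ERV,Va}. Our first aim is to prove this bound for two classes of rings that often fail to be Cohen--Macaulay.

The first class consists of the homogeneous coordinate rings of projective curves. For integral curves, Hoa and Mir\'o-Roig \cite{HM} deduced a bound depending only on the degree from their estimates for generalized Cohen--Macaulay ideals. The second class consists of the {\it tangent cones\/} ${\rm gr}_\fm(R)=\bigoplus_d\fm^d/\fm^{d+1}$ of one-dimensional Cohen--Macaulay local rings $(R,\fm)$. Their Betti numbers are taken over the symmetric algebra of $\fm/\fm^2$, and they can be much larger than those of $R$. For instance, a monomial space curve has at most three defining equations, while its tangent cone may need arbitrarily many \cite[Section~3]{HS}. We have not found a sharp bound in the literature for either class.

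Our second aim concerns numerical semigroups. Let $\Gamma\subsetneq\mathbb{N}$ be a numerical semigroup with minimal generators $g_0<\cdots<g_n$. Its {\it multiplicity\/} is $m=g_0$, its {\it width\/} is $W=g_n-g_0$, and its {\it interval completion\/} is
$$
\tG=\langle m,m+1,\ldots,m+W\rangle.
$$
Let $G_\Gamma$ be the tangent cone of $K[\Gamma]$ at the origin. Herzog and Stamate conjectured that $\beta_1(G_\Gamma)\leq\beta_1(G_{\tG})$ \cite[Conjecture~2.4]{HS}, and suggested that the same may hold for every $\beta_i$. They proved this for arithmetic sequences, and Lan, Tu and Vu proved it for three generators \cite{LTV}. The conjecture, its extension to all $i$, and the two analogous questions for $K[\Gamma]$ are listed as open in the 2026 version of \cite[Section~3]{MS}.

This conjecture is stronger than the bound $\binom{W+1}{2}$ proposed in \cite[Conjecture~2.1]{HS} and studied by Caviglia, Moscariello and Sammartano \cite{CMS}. It cannot be deduced from a bound in the width alone. If $W\geq m$, it asks for a bound that does not involve $W$. If $W<m$, then $\beta_1(G_{\tG})$ depends on the residue of $m$ modulo $W$, and can be as small as $\binom{W}{2}+1$.

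Our approach to monomial curves has a point of contact with the work of O'Carroll, Planas-Vilanova and Villarreal \cite[Section~4]{OPV}. They study a lattice ideal that is not standard graded by passing to a homogeneous lattice, and they express its degree through orders of finite factor groups and volumes. For the homogeneous lattice of a monomial curve, the degree is the order of one finite group, and the lattice ring splits into modules of rank one indexed by that group. We charge the syzygies to the elements of the group. The charge of an element is governed by the least degree in which it occurs, and these degrees grow slowly. For an arbitrary curve, a basis of a generic fibre takes the place of the group. For a local ring, a filtration of an Artinian reduction does so.

The paper is arranged in the following way. Section~\ref{prelim} collects estimates for Betti numbers and for general linear sections. In Section~\ref{curves} we treat projective curves. By a {\it curve\/} we mean a closed subscheme of pure dimension one without embedded points. The hypothesis on $H^0$ below holds for every reduced connected curve over an algebraically closed field.

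\medskip
\noindent{\bf Theorem~\ref{curve-main}.} {\it Let $C\subset\mathbb{P}^n$ be a curve of degree $w$, not contained in a hyperplane, with $H^0(C,\mathcal{O}_C)=K$. Then $\beta_i(S/I(C))\leq N_i(w)$ for all $i\geq1$. For $1\leq i<w$, equality holds if and only if $w=n$.}
\medskip

Section~\ref{cones} deals with tangent cones. We refine an inequality of Elias for the first Hilbert coefficient (Proposition~\ref{e1}) and use it to prove our main general bound.

\medskip
\noindent{\bf Theorem~\ref{cone-main}.} {\it Let $(R,\fm)$ be a one-dimensional Cohen--Macaulay local ring of multiplicity $e$. Then $\beta_i({\rm gr}_\fm(R))\leq N_i(e)$ for all $i\geq1$. For $1\leq i<e$, equality holds if and only if $R$ has embedding dimension $e$.}
\medskip

This settles the conjecture when $W\geq m$. In Section~\ref{lattice} we assume that $W<m$, and we estimate the Koszul homology of $G_\Gamma$ one group element at a time (Proposition~\ref{counts}). Section~\ref{interval} combines these estimates.

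\medskip
\noindent{\bf Theorem~\ref{interval-main}.} {\it For every numerical semigroup $\Gamma$ and every $i\geq1$,
$$
\beta_i(G_\Gamma)\leq\beta_i(G_{\tG})\quad\mbox{and}\quad\beta_i(K[\Gamma])\leq\beta_i(K[\tG]).
$$}

Background on commutative algebra can be found in \cite{BH}, on lattice ideals in \cite{OPV}, and on numerical semigroups in \cite{MS}.

\section{Preliminaries}\label{prelim}

This section contains known tools, stated in the form in which we use them. Extending $K$ does not change Betti numbers, so from now on $K$ is infinite. We write $H_M$ for the Hilbert function of $M$, $\ell(M)$ for its length and $\mu(M)$ for its minimal number of generators.

Since $N_i(j+1)-N_i(j)=j\binom{j-1}{i-1}$, for $1\leq a\leq b$ we have
\begin{equation}\label{Nsum}
N_i(b)=N_i(a)+\sum_{j=a}^{b-1}j\binom{j-1}{i-1}\geq N_i(a)+\binom{a-1}{i-1}\sum_{j=a}^{b-1}j.
\end{equation}
Recall also that $K[z_1,\ldots,z_c]/(z_1,\ldots,z_c)^2$ has Betti numbers $N_i(c+1)$.

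\begin{lemma}\label{koszul}
Let $M$ be a finitely generated graded module over a polynomial ring $T$ in $c$ variables.
\begin{itemize}
\item[\rm(a)] If $\mathbf{z}$ is a sequence of independent linear forms, with Koszul homology $H_j(\mathbf{z};M)$, then $\beta_i^T(M)\leq\sum_j\beta_{i-j}^{T/(\mathbf{z})}(H_j(\mathbf{z};M))$.
\item[\rm(b)] If $M$ has finite length, then $\beta^T_i(M)\leq\ell(M)\binom{c}{i}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Use the change of rings spectral sequence for $T\to T/(\mathbf{z})\to K$. (b): Use a composition series of $M$ and the Koszul resolution of $K$.
\end{proof}

\subsection*{General linear sections}
For an integer $d\geq0$ and a real number $\kappa$, set
$$
[\kappa]_d=\binom{\kappa+d}{d}=\frac{(\kappa+1)\cdots(\kappa+d)}{d!},\qquad\mbox{so that}\qquad[\kappa]_{d+1}=[\kappa-1]_{d+1}+[\kappa]_d.
$$
Let $d\geq1$. The function $[\kappa]_d$ is strictly increasing for $\kappa\geq-1$, with $[-1]_d=0$ and $[0]_d=1$. Thus each positive integer equals $[\kappa]_d$ for a unique $\kappa\geq0$.

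The next lemma states the theorems of Green \cite{Gr} and Macaulay with real binomial coefficients, as in \cite{BFS}. We include the short proof, which is Green's induction.

\begin{lemma}\label{green}
Let $P$ be a standard graded $K$-algebra with $H_P(d)\leq[\kappa]_d$, where $d\geq1$ and $\kappa\geq0$.
\begin{itemize}
\item[\rm(a)] $H_{P/zP}(d)\leq[\kappa-1]_d$ for a general linear form $z$.
\item[\rm(b)] $H_P(d+1)\leq[\kappa]_{d+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): We use induction on $d$ and on the number of variables. The assertion is clear if $d=1$ or if there is at most one variable. Suppose that it fails for some $d\geq2$. Then the least value of $H_{P/zP}(d)$, which is attained for general $z$, is $[\lambda]_d$ with $\lambda>\kappa-1$ and $\lambda\geq0$. Fix such a $z$ and put $P'=P/(0\colon z)$. The exact sequence
$$
0\to P'(-1)\to P\to P/zP\to0
$$
gives $H_{P'}(d-1)\leq[\kappa]_d-[\kappa-1]_d=[\kappa]_{d-1}$. Reduce the sequence modulo another general form $z'$. By induction,
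$$
H_{P/z'P}(d)\leq[\kappa-1]_{d-1}+[\lambda-1]_d<[\lambda]_{d-1}+[\lambda-1]_d=[\lambda]_d.
$$
This contradicts the minimality of $[\lambda]_d$.

(b): If $H_P(d+1)=[\lambda]_{d+1}$ with $\lambda\geq0$, then (a) gives
$$
H_P(d)\geq H_P(d+1)-H_{P/zP}(d+1)\geq[\lambda]_d.
$$
Hence $\lambda\leq\kappa$.
\end{proof}

\begin{definition}
Let $P$ be an Artinian graded quotient of a polynomial ring in $c$ variables. Choose general linear forms $z_1,\ldots,z_c$ in succession, and put $P^{(j)}=P/(z_1,\ldots,z_j)P$. We define
$$
U(P)=\sum_{d\geq2}H_P(d),\qquad X_d(P)=\sum_{j=1}^cH_{P^{(j)}}(d),\qquad X(P)=\sum_{d\geq2}X_d(P).
$$
\end{definition}

Part (a) below is a form of the bound by generic annihilator numbers in \cite{CHH}. Hyperplane sections are used for a similar purpose in \cite[Section~4]{CMS}.

\begin{lemma}\label{artinian}
Let $P$ be as above, with $c\geq1$, and let $i\geq1$ and $d\geq2$.
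\begin{itemize}
\item[\rm(a)] $\beta_i(P)\leq N_i(c+1)+X(P)\binom{c-1}{i-1}$.
\item[\rm(b)] If $H_P(d)=[\kappa]_d$ with $\kappa\geq0$, then $H_P(d)+X_d(P)\leq[\kappa]_{d+1}$.
\item[\rm(c)] $X_d(P)\leq\frac{c-1}{d+1}H_P(d)$.
\item[\rm(d)] If $H_P(d)\leq d$, then $X_d(P)=0$. If $H_P(2)\leq4$, then $X_d(P)\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): The kernel and cokernel of $z_j$ on $P^{(j-1)}$ have the same length. Applying Lemma~\ref{koszul} to $z_1,\ldots,z_c$ one at a time gives
$$
\beta_i(P)\leq\sum_{j=1}^c\ell(P^{(j)})\binom{c-j}{i-1}.
$$
Now use $\ell(P^{(j)})\leq c-j+1+\sum_{d\geq2}H_{P^{(j)}}(d)$ and Eq.~\eqref{Nsum}.

(b): By Lemma~\ref{green}(a), $H_{P^{(j)}}(d)\leq[\kappa-j]_d$ for $j\leq\kappa+1$. This bound is less than $1$ for $j=\lfloor\kappa\rfloor+1$, so $H_{P^{(j)}}(d)=0$ for $j>\kappa$. Finally,
$$
\sum_{j=0}^{\lfloor\kappa\rfloor}[\kappa-j]_d=[\kappa]_{d+1}-[\kappa-\lfloor\kappa\rfloor-1]_{d+1}\leq[\kappa]_{d+1}.
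$$

(c): This is clear if $H_P(d)=0$. Otherwise apply (b), noting that $\kappa\leq c-1$ and $[\kappa]_{d+1}=(1+\frac{\kappa}{d+1})[\kappa]_d$.

(d): If $0<H_P(d)\leq d$, then $\kappa<1$, and the proof of (b) gives $X_d(P)=0$. If $H_P(2)\leq4<[3/2]_2$, then $H_{P^{(1)}}(2)\leq[1/2]_2<2$. Lemma~\ref{green} with $\kappa=0$ then gives $H_{P^{(1)}}(d)\leq1$, and $H_{P^{(j)}}(d)=0$ for $j\geq2$.
\end{proof}

\section{Betti numbers of projective curves}\label{curves}

Here we regard the coordinate ring of a curve as a module over a polynomial ring in two variables. Its rank is the degree of the curve. We first bound the number of generators of such a module.

\begin{lemma}\label{generators}
Let $A=K[x,y]$, and let $F$ be a finitely generated graded free $A$-module with a basis in positive degrees. Let $M\subset F$ be a graded submodule of rank $r$, and let $f_1,\ldots,f_r\in M$ be homogeneous and linearly independent over $A$. Then $\mu(M)\leq\sum_\nu\deg f_\nu$.
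\end{lemma}

\begin{proof}
The projection of $F$ onto a suitable set of $r$ basis elements is injective on $M$, so we may assume that $F$ has rank $r$. Let $M'=\bigoplus_\nu Af_\nu$. In large degrees, the Hilbert function of $F/M'$ is a constant $h\leq\sum_\nu\deg f_\nu-r$. As $F/M'$ has projective dimension at most one, some linear form $z$ is a non-zero-divisor on it. Hence $M/M'$ is a free $K[z]$-module of rank at most $h$, and $\mu(M)\leq r+h$.
\end{proof}

\begin{theorem}\label{curve-main}
Let $C\subset\mathbb{P}^n$ be a curve of degree $w$, not contained in a hyperplane, with $H^0(C,\mathcal{O}_C)=K$. Then $\beta_i(S/I(C))\leq N_i(w)$ for all $i\geq1$. For $1\leq i<w$, equality holds if and only if $w=n$.
\end{theorem}

\begin{proof}
We may assume that $n\geq2$ and that $t_0,t_n$ is a system of parameters of $B=S/I(C)$. Put $A=K[t_0,t_n]$. The projection $C\to\mathbb{P}^1$ is finite and flat, and vector bundles on $\mathbb{P}^1$ split. Therefore
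$$
\overline{B}=\bigoplus_{d\in\bz}H^0(C,\mathcal{O}_C(d))\supset B
$$
is a graded free $A$-module of rank $w$. Since $\overline{B}_0=K$, one basis element has degree $0$ and the others have positive degree. The elements $1,t_1,\ldots,t_{n-1}$ are independent modulo $(t_0,t_n)\overline{B}$, so they are part of a basis. Let $F_0$ be their span and write $\overline{B}=F_0\oplus F$. Then $B=F_0\oplus M$, where $M=B\cap F$ has rank $\delta=w-n$ and vanishes in degrees less than $2$.

Let $M^{\leq d}$ be the submodule generated by the elements of $M$ of degree at most $d$, and let $r_d$ be its rank. Let $V_d$ be the span of $B_{\leq d}$ over the fraction field of $A$. For $d\geq1$ we have $\dim V_d=n+r_d$ and $V_{d+1}=V_1V_d$. Hence $r_d$ increases strictly until it reaches $\delta$. We can thus choose independent homogeneous elements $f_1,\ldots,f_\delta\in M$, of degrees $D_1\leq\cdots\leq D_\delta$, so that exactly $r_d$ of them have degree at most $d$, for every $d$. They satisfy $2\leq D_\nu\leq\nu+1$.

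Put $P=B/(t_0,t_n)B$, $U=U(P)$ and $X=X(P)$. By Lemma~\ref{generators},
$$
\sum_{j=2}^dH_P(j)=\mu(M^{\leq d})\leq\sum_{D_\nu\leq d}D_\nu\qquad\mbox{for all }d\geq2.
$$
The weight $1+\frac{n-2}{d+1}$ is positive and non-increasing in $d$. Lemma~\ref{artinian}(c) and summation by parts therefore give
$$
U+X\leq\sum_{\nu=1}^\delta D_\nu\Big(1+\frac{n-2}{D_\nu+1}\Big)\leq\sum_{\nu=1}^\delta(D_\nu+n-2)\leq\sum_{j=n}^{w-1}j.
$$
The module $H_2(t_0,t_n;B)$ is zero, and $H_1(t_0,t_n;B)$ has length $\ell(P)-w=U-\delta$. From Lemmas~\ref{koszul} and~\ref{artinian}(a) and Eq.~\eqref{Nsum},
$$
\beta_i(B)\leq N_i(n)+(X+U-\delta)\binom{n-1}{i-1}\leq N_i(w)-\delta\binom{n-1}{i-1}.
$$
Also $\beta_i(B)=0$ for $i>n$. Thus, if $\delta>0$, then $\beta_i(B)<N_i(w)$ for $1\leq i<w$. If $\delta=0$, then $B$ is free over $A$ and $P_2=0$, so $\beta_i(B)=N_i(n)$.
\end{proof}

\begin{corollary}
Let $v_1,\ldots,v_n$ be distinct non-zero integers with greatest common divisor $1$, and let $I^h\subset S$ be the homogenization of the toric ideal of $K[x^{v_1},\ldots,x^{v_n}]$. Then, for all $i\geq1$,
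$$
\beta_i(S/I^h)\leq N_i\big(\max\{0,v_1,\ldots,v_n\}-\min\{0,v_1,\ldots,v_n\}\big).
$$
\end{corollary}

\begin{proof}
The ideal $I^h$ defines a nondegenerate, geometrically integral curve. By \cite[Theorem~4.5]{OPV}, its degree is the length of the segment ${\rm conv}(0,v_1,\ldots,v_n)$.
\end{proof}

\section{Tangent cones of one-dimensional Cohen--Macaulay rings}\label{cones}

Let $(R,\fm)$ be a one-dimensional Cohen--Macaulay local ring of multiplicity $e$ and embedding dimension $n+1\geq2$, and let $G={\rm gr}_\fm(R)$. After passing to $R[Z]_{\fm[Z]}$, we may assume that the residue field $K$ is infinite. For $x\in\fm$, let $x^*$ be its class in $G_1$.

Fix $x\in\fm$ with $x^*$ general. Then $x$ is a non-zero-divisor and generates a reduction of $\fm$, so $\ell(\fm^d/x\fm^d)=e$ for all $d\geq0$. Put
$$
P=G/x^*G,\qquad\rho(d)=\ell(\fm^{d+1}/x\fm^d).
$$
Then $\rho(d)=0$ for large $d$, and
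\begin{equation}\label{rho}
H_G(d)=e-\rho(d)\leq e,\qquad H_P(d+1)\leq\rho(d).
\end{equation}

The sum of the numbers $\rho(d)$ is the first Hilbert coefficient of $R$. Elias \cite{El} bounded it by $\binom e2-\binom n2$. We need a version in which $n$ is replaced by the length $\lambda\geq n$ of a section by two general elements. The proof uses the Ratliff--Rush filtration, as do Rossi and Valla \cite{RV}.

\begin{proposition}\label{e1}
Let $y\in\fm$ with $y^*$ general, and let $\lambda=\ell(R/(x,y))$. Then $\lambda\leq e-1$ and
$$
\sum_{d\geq0}\rho(d)\leq\sum_{j=\lambda}^{e-1}j.
$$
\end{proposition}

\begin{proof}
Let $R'=\bigcup_dx^{-d}\fm^d$, inside the total ring of fractions. This ring is a finite $R$-module, $\fm R'=xR'$, and $\ell(R'/R)=\sum_{d\geq0}\rho(d)$. For $\nu\geq0$ put
$$
M_\nu=\{a\in R'\mid x^\nu a\in R\},\qquad I_\nu=x^\nu M_\nu=x^\nu R'\cap R.
$$
Let $s$ be the least integer with $M_s=R'$. We have $s\geq1$, since $\rho(0)=e-1>0$. Let $\overline{I}_\nu$ be the image of $I_\nu$ in $\overline{R}=R/xR$. For $\nu\geq1$ one has $\fm I_{\nu-1}\subset I_\nu$ and $I_\nu\cap xR=x^\nu M_{\nu-1}=xI_{\nu-1}$. Hence $\overline{I}_\nu\simeq M_\nu/M_{\nu-1}$, and
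\begin{equation}\label{lengths}
\ell(R'/R)=\sum_{\nu=1}^s\ell(\overline{I}_\nu).
\end{equation}

We claim that $\fm I_{\nu-1}\not\subset I_{\nu+1}+xR$ for $1\leq\nu\leq s$. Suppose that this inclusion holds for some such $\nu$. Intersecting with $I_\nu$ gives $\fm I_{\nu-1}\subset I_{\nu+1}+xI_{\nu-1}$. On dividing by $x^\nu$ we get
$$
x^{-1}\fm M_{\nu-1}\subset M_{\nu-1}+xR'.
$$
So $M_{\nu-1}+xR'$ contains $1$ and is stable under multiplication by $x^{-1}\fm$. It therefore equals $R'$. Nakayama's lemma gives $M_{\nu-1}=R'$, contrary to the choice of $s$. The claim follows.

Since $I_1\subset\fm$, the claim shows that $\overline{R}=\overline{I}_0\supsetneq\overline{I}_1\supsetneq\cdots\supsetneq\overline{I}_{s+1}$. Thus $\ell(\overline{I}_\nu)\leq e-\nu$ for $\nu\leq s$.

For $1\leq\nu\leq s$, the elements $y\in\fm$ with $yI_{\nu-1}\subset I_{\nu+1}+xR$ form an ideal containing $\fm^2$. By the claim, this ideal is not $\fm$. An element $y$ with $y^*$ general lies in none of these $s$ ideals. Then $y\overline{R}$ meets $\overline{I}_\nu\setminus\overline{I}_{\nu+1}$ for $1\leq\nu\leq s$, and so $s\leq\ell(y\overline{R})=e-\lambda$. By Eq.~\eqref{lengths}, $\ell(R'/R)\leq\sum_{\nu=1}^{e-\lambda}(e-\nu)$.
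\end{proof}

We can now prove the bound for tangent cones.

\begin{theorem}\label{cone-main}
Let $(R,\fm)$ be a one-dimensional Cohen--Macaulay local ring of multiplicity $e$. Then $\beta_i({\rm gr}_\fm(R))\leq N_i(e)$ for all $i\geq1$. For $1\leq i<e$, equality holds if and only if $R$ has embedding dimension $e$.
\end{theorem}

\begin{proof}
The regular case is trivial, so we may use the notation above. Put $U=U(P)$, $X=X(P)$ and $\delta=\rho(1)=e-n-1$. The module $(0\colon_Gx^*)$ has length $\ell(P)-e=U-\delta$.

If $\delta=0$, then $P_2=0$ and $x^*$ is regular on $G$, a fact due to Sally \cite{Sa}. In this case $\beta_i(G)=N_i(n+1)=N_i(e)$.

Let $\delta>0$. Lemmas~\ref{koszul} and~\ref{artinian}(a) give
$$
\beta_i(G)\leq N_i(n+1)+(X+U-\delta)\binom{n}{i-1},
$$
and $\beta_i(G)=0$ for $i>n+1$. By Eq.~\eqref{Nsum}, it is enough to show that
\begin{equation}\label{goal}
U+X<\sum_{j=n+2}^ej=\binom{e+1}2-\binom{n+2}2.
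\end{equation}

\noindent\underline{\sc Case $(a)$}: $e\geq2(n+1)$. We have $H_P(2)\leq\delta$ and $\delta+(n+2)=e+1$. So Lemma~\ref{artinian}(c) gives
$$
H_P(2)+X_2(P)\leq\delta(n+2)/3\leq(e+1)^2/12.
$$
For $d\geq3$ we use the inequality $[\theta]_d\geq\theta(d+1)$, valid for $\theta\geq1$. When $d=3$ it follows from $6([\theta]_3-4\theta)=(\theta-1)(\theta^2+7\theta-6)$. It extends to larger $d$ because $[\theta]_{d+1}/[\theta]_d\geq(d+2)/(d+1)$.

Let $d\geq3$ and $H_P(d)=[\kappa]_d$ with $\kappa\geq0$. Lemma~\ref{green}(a) gives $[\kappa+1]_d\leq H_G(d)\leq e$. By Lemma~\ref{artinian}(b),
$$
H_P(d)+X_d(P)\leq[\kappa]_{d+1}=\frac{\kappa+1}{d+1}[\kappa+1]_d\leq\frac{([\kappa+1]_d)^2}{(d+1)^2}\leq\frac{e^2}{(d+1)^2}.
$$
Now $\sum_{j\geq4}j^{-2}<\sum_{j\geq4}(j^2-\frac14)^{-1}=\frac27$. Therefore
$$
U+X<\frac{(e+1)^2}{12}+\frac{2e^2}{7}\leq\frac{3e^2}8+\frac e4\leq\binom{e+1}2-\binom{n+2}2,
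$$
where the last step uses $n+1\leq e/2$.

\medskip
\noindent\underline{\sc Case $(b)$}: $e<2(n+1)$. Take $y$ and $\lambda$ as in Proposition~\ref{e1}, with $P^{(1)}=P/y^*P$, and put $\varepsilon=\lambda-n$. The elements $x,y$ belong to a minimal generating set of $\fm$, so $(x,y)\cap\fm^2=(x,y)\fm$. Hence the Hilbert function of $R/(x,y)$ begins with $1,\,n-1,\,H_{P^{(1)}}(2)$. Consequently
$$
0\leq H_{P^{(1)}}(2)\leq\varepsilon\leq\delta.
$$
Eq.~\eqref{rho}, Proposition~\ref{e1} and the equality $\rho(0)=e-1$ yield
\begin{equation}\label{Ubound}
U\leq\sum_{d\geq1}\rho(d)\leq\sum_{j=\lambda}^{e-2}j\leq\sum_{j=\lambda+2}^ej,
\end{equation}
and the last inequality is strict if $\varepsilon<\delta$.

Next we bound $X$. Only degrees $d\geq2$ with $H_{P^{(1)}}(d)\neq0$ contribute. For such a $d$, write $H_{P^{(1)}}(d)=[\kappa]_d$ with $\kappa\geq0$. Then
$$
X_d(P)\leq[\kappa]_{d+1},\qquad[\kappa]_2\leq\varepsilon,\qquad[\kappa+2]_d\leq e.
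$$
The first inequality is Lemma~\ref{artinian}(b) for $P^{(1)}$. The second follows from Lemma~\ref{green}(b), and the third from two applications of Lemma~\ref{green}(a). Hence
$$
X_d(P)\leq\frac{(\kappa+1)(\kappa+2)}{(d+1)(\kappa+d+2)}[\kappa+2]_d\leq\frac{2\varepsilon e}{(d+1)(d+2)},
$$
so that $\sum_{d\geq3}X_d(P)\leq\varepsilon e/2$. For $d=2$ we use instead $1\leq\kappa+1\leq[\kappa]_2\leq\varepsilon$, which gives
$$
X_2(P)\leq[\kappa]_2\,\frac{\kappa+3}3\leq\frac{\varepsilon(\varepsilon+2)}3\leq\binom{\varepsilon+1}2.
$$
It follows that
\begin{equation}\label{Xbound}
X\leq\frac{\varepsilon e}2+\binom{\varepsilon+1}2\leq\varepsilon(n+1)+\binom{\varepsilon+1}2=\sum_{j=n+2}^{\lambda+1}j,
\end{equation}
and the second inequality is strict if $\varepsilon>0$. As $\delta>0$, either $\varepsilon<\delta$ or $\varepsilon>0$. Adding Eqs.~\eqref{Ubound} and~\eqref{Xbound} proves Eq.~\eqref{goal}.
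\end{proof}

\begin{example}
For $R=K[[z^4,z^5,z^{11}]]$, the tangent cone is defined by the ideal $(t_0t_2,\,t_1t_2,\,t_2^2,\,t_1^4)$. It has depth zero, and $(\beta_1,\beta_2,\beta_3)=(4,4,1)$. The Betti numbers of $R$ are $(3,2,0)$, and the theorem gives the bounds $(6,8,3)$.
\end{example}

\section{The homogeneous lattice of a numerical semigroup}\label{lattice}

Let $\Gamma$, $m$ and $W$ be as in Section~\ref{intro}, and write $G=G_\Gamma$. In this section we assume that $n\geq2$ and $W<m$. Put
$$
k=\gcd(g_1-m,\ldots,g_n-m),\quad a_j=\frac{g_j-m}k,\quad w=a_n=\frac Wk,\quad\delta=w-n.
$$
The points $p_j=(a_j,w-a_j)$ generate the group
$$
\Lambda=\{(\xi,\eta)\in\bz^2\mid\xi+\eta\equiv0\bmod w\},
$$
which we grade by $\deg(\xi,\eta)=(\xi+\eta)/w$. Let $Q\subset\Lambda^+=\Lambda\cap\mathbb{N}^2$ be the monoid that they generate. The integer relations among the $p_j$ are those relations among the $g_j$ whose coefficients sum to zero. The ring $K[Q]$ is the lattice ring of this homogeneous lattice. Its degree $w$ is the order of the group
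$$
F=\Lambda/\langle p_0,p_n\rangle\simeq\bz/w\bz,\qquad(\xi,\eta)\mapsto\xi\bmod w.
$$
We shall decompose $K[Q]$ according to the elements of $F$. Decompositions of this kind were used by Hoa and St\"uckrad \cite{HoSt} to study regularity. The homogeneous lattice also appears in the work of Vu \cite{Vu} on shifted semigroups.

\begin{lemma}\label{presentation}
Let $v=(-m,m+W)$ and $J=\{p\in Q\mid p+jv\in Q\mbox{ for some }j\geq1\}$. Then the span $K[J]$ of $J$ is an ideal of $K[Q]$, and $G\simeq K[Q]/K[J]$.
\end{lemma}

\begin{proof}
Clearly $J+Q\subset J$. The homomorphism $\varphi(\xi,\eta)=m\deg(\xi,\eta)+k\xi$ sends $p_j$ to $g_j$. Since $\gcd(k,m)=1$, its kernel is $\bz v$, and $\deg v=k>0$. So $Q\setminus J$ consists of the points of largest degree in the fibres of $Q\to\Gamma$, one in each fibre. A monomial $t^u$ has non-zero image in $G$ exactly when $u$ is a factorization of $\sum u_jg_j$ of maximal length, that is, when $\sum u_jp_j\notin J$. Its image is then the basis element of $G$ indexed by $\sum u_jg_j$.
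\end{proof}

We label the cosets in $F$ by $r=0,\ldots,w-1$, and we order $\Lambda$ componentwise. If $p\in Q$, and $q\geq p$ lies in the same coset, then $q\in p+\mathbb{N}p_0+\mathbb{N}p_n\subset Q$.

Let $D(r)$ be the least degree of a point of $Q$ in the coset $r$. Then $D(r)\leq1$ if and only if $r$ belongs to $\mathcal{A}=\{a_0,\ldots,a_{n-1}\}$. In those cosets, all points of $\Lambda^+$ lie in $Q$. We list the other cosets as $r_1,\ldots,r_\delta$, in such a way that the numbers $D_\nu=D(r_\nu)\geq2$ are non-decreasing, and we put
$$
\Omega=\sum_{\nu=1}^\delta(D_\nu-1).
$$

\begin{lemma}\label{growth}
{\rm(a)} $D_\nu\leq\nu+1$ for all $\nu$.

{\rm(b)} If $n\geq3$, then each integer $d$ with $2\leq d<D_\delta$ occurs at least twice among the $D_\nu$. In particular $D_\nu\leq\lceil\nu/2\rceil+1$.
\end{lemma}

\begin{proof}
The cosets with $D(r)\leq d$ form the $d$-fold sumset $d\mathcal{A}\subset F$.

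(a): The set $\mathcal{A}$ contains $0$ and generates $F$. So these sumsets grow strictly until they equal $F$.

(b): Let $H$ be the stabilizer of $d\mathcal{A}=(d-1)\mathcal{A}+\mathcal{A}$. Kneser's theorem \cite[Chapter~4]{Na} states that
$$
|d\mathcal{A}|\geq|(d-1)\mathcal{A}+H|+|\mathcal{A}+H|-|H|.
$$
As $d\mathcal{A}\neq F$, the subgroup $H$ is proper, and $\mathcal{A}$ meets at least two of its cosets. Hence $|d\mathcal{A}|-|(d-1)\mathcal{A}|\geq|\mathcal{A}+H|/2\geq n/2>1$.
\end{proof}

For $r\neq0$, the points of $\Lambda^+$ in the coset $r$ are $(r+w\alpha,\,w-r+w\gamma)$ with $\alpha,\gamma\in\mathbb{N}$. We say that this point lies in {\it column\/} $\alpha$ and {\it row\/} $\gamma$. Its degree is $\alpha+\gamma+1$.

\begin{lemma}\label{antichain}
Let $p\in Q$ be a point of degree $D(r)$ in a coset $r\neq0$, lying in column $\alpha_0$ and row $\gamma_0$. Let $\mathcal{C}\subset\Lambda^+$ be an antichain in that coset with no point $\geq p$. Then $|\mathcal{C}|\leq D(r)-1$. If equality holds, then $\mathcal{C}$ meets every column $\alpha<\alpha_0$ and every row $\gamma<\gamma_0$.
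\end{lemma}

\begin{proof}
These $\alpha_0+\gamma_0=D(r)-1$ columns and rows cover $\mathcal{C}$, and each contains at most one point of $\mathcal{C}$.
\end{proof}

From now on we put
$$
P=G/(t_0,t_n)G,\quad U=U(P),\quad X=X(P),\quad\tau=\ell\big(0\colon_G(t_0,t_n)\big).
$$

\begin{proposition}\label{counts}
With this notation:
\begin{itemize}
\item[\rm(a)] $\sum_{d\geq2}\psi(d)H_P(d)\leq\sum_\nu D_\nu\psi(D_\nu)$ for every non-increasing function $\psi\geq0$.
\item[\rm(b)] $\tau\leq\Omega-\min\{\delta,2\}$.
\item[\rm(c)] $\beta_i(G)\leq N_i(n+1)+(U+X)\binom{n-1}{i-1}+\tau\binom n{i-1}$ for all $i\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a): A basis of $P$ is given by those points of $Q\setminus J$ that are minimal among the points of $Q$ in their coset. The cosets in $\mathcal{A}$ contribute only in degrees $0$ and $1$. In the coset $r_\nu$, all minimal points have degree at least $D_\nu$, and one of them has degree $D_\nu$. By Lemma~\ref{antichain}, there are at most $D_\nu-1$ others.

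(b): The number $\tau$ counts the points $p\in Q\setminus J$ with $p+p_0\in J$ and $p+p_n\in J$. Those lying in one coset form an antichain, since $J+Q\subset J$. Let $\mathcal{C}$ be the set of the translates $q=p+v$ of all these points. Then $\mathcal{C}$ also meets each coset in an antichain.

Because $p\notin J$, we have $q\notin Q$. Because $p+p_0\in J$ and $p_0=(0,w)$, the first coordinate of $p$ is at least $m$. Thus $q\in\Lambda^+\setminus Q$, and $q$ lies in one of the cosets $r_\nu$. Its second coordinate is at least $m+W>2w$, so it lies in a row $\gamma\geq2$.

By Lemma~\ref{antichain}, $\mathcal{C}$ has at most $D_\nu-1$ points in the coset $r_\nu$. If this bound is never attained, then $\tau\leq\Omega-\delta$. Suppose that it is attained in a coset $r$. As $\mathcal{C}$ misses row $0$, we must have $\gamma_0=0$ in that lemma. Then $\alpha_0\geq1$, and so some $q\in\mathcal{C}$ has first coordinate $r$.

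We know that $q+p_0+jv\in Q$ for some $j\geq0$, and $r<m$ forces $j=0$. Thus $q\notin Q$, $q+p_0\in Q$ and $\deg q\geq3$. A point of degree $d$ with first coordinate $r$ lies in $Q$ exactly when the integer $r$ is a sum of at most $d$ terms from $\{a_1,\ldots,a_n\}$. So $r$ is such a sum, and a shortest one has $\deg q+1\geq4$ terms.

Let $r'$ and $r''$ be the sums of its first two and first three terms. Then $0<r'<r''<w$. Neither belongs to $\mathcal{A}$, since the sum is shortest. In each of the cosets $r'$ and $r''$, the point in column $0$ and row $2$ has degree $3$, so it lies in $Q$. Hence $\mathcal{C}$ misses both cosets, and $\tau\leq\Omega-2$.

(c): As $\dim G=1$, the Euler characteristic of the Koszul complex of $t_0,t_n$ on $G$ is zero. Thus $H_1(t_0,t_n;G)$ has length $\ell(P)+\tau=n+U+\tau$. By Lemmas~\ref{koszul} and~\ref{artinian}(a),
$$
\beta_i(G)\leq N_i(n)+X\binom{n-2}{i-1}+(n+U+\tau)\binom{n-1}{i-1}+\tau\binom{n-1}{i-2}.
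$$
It remains to apply Pascal's rule and Eq.~\eqref{Nsum}.
\end{proof}

\section{Interval completions}\label{interval}

We now compare $G_\Gamma$ with $G_{\tG}$. The Betti numbers of the latter are known. The formula below is due to Gimenez, Sengupta and Srinivasan \cite[Theorem~4.1]{GSS}. Its validity for the tangent cone is due to Sharifan and Zaare-Nahandi; see \cite[Proposition~2.5]{HS}.

\begin{theorem}\label{gss}
Let $W<m$, and let $m\equiv b\bmod W$ with $1\leq b\leq W$. Then
$$
\beta_i(G_{\tG})=\beta_i(K[\tG])=N_i(W)+
\begin{cases}
(W-b+2-i)\binom W{i-1}&\mbox{if }1\leq i\leq W-b+1,\\[1mm]
(i-W+b-1)\binom Wi&\mbox{if }W-b+1<i\leq W.
\end{cases}
$$
\end{theorem}

For $2\leq W<m$ and all $i\geq1$, this implies that
\begin{equation}\label{lower}
\beta_i(G_{\tG})\geq N_i(W)+\binom{W-2}{i-1}.
\end{equation}
It also implies that $\beta_i(G_{\tG})=N_i(W+1)$ if $m\equiv1\bmod W$. The next two propositions give upper bounds that match Eq.~\eqref{lower}. In both we keep the notation and assumptions of Section~\ref{lattice}.

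\begin{proposition}\label{delta2}
If $\delta\geq2$, then $\beta_i(G)\leq N_i(w)+\binom{w-2}{i-1}$ for all $i\geq1$.
\end{proposition}

\begin{proof}
Since $n\leq w-2$, by Proposition~\ref{counts}(c) and Eq.~\eqref{Nsum} it suffices to prove that
\begin{equation}\label{target}
U+X+\tau\leq1+\sum_{j=n+1}^{w-1}j=(\delta-1)n+\binom\delta2+1.
\end{equation}
Observe that a monomial of positive degree in the coset $0$ vanishes in $P$.

Suppose first that $n=2$. Then $P$ is a quotient of $K[t_1]/(t_1^w)$, so $U\leq\delta$ and $X=0$. By Lemma~\ref{growth}(a) and Proposition~\ref{counts}(b), $\tau\leq\binom{\delta+1}2-2$. These bounds give Eq.~\eqref{target}.

Let $n\geq3$. Proposition~\ref{counts} gives $U\leq\Omega+\delta$ and $\tau\leq\Omega-2$. So Eq.~\eqref{target} will follow from
\begin{equation}\label{target2}
X+2\Omega\leq(\delta-1)(n-2)+\binom{\delta+1}2+1.
\end{equation}

\noindent\underline{\sc Case $(a)$}: at least three of the $D_\nu$ equal $2$. By Lemma~\ref{artinian}(c) and Proposition~\ref{counts}(a),
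$$
X\leq(n-2)\sum_\nu\frac{D_\nu}{D_\nu+1}\leq(n-2)(\delta-1).
$$
If $D_\nu=d\geq3$, then Lemma~\ref{growth}(b) gives $\nu\geq3+2(d-3)+1$. Hence $2(D_\nu-1)\leq\nu$ for all $\nu\geq2$. Therefore $2\Omega\leq\binom{\delta+1}2+1$, and Eq.~\eqref{target2} holds.

\medskip
\noindent\underline{\sc Case $(b)$}: at most two of the $D_\nu$ equal $2$. Applying Proposition~\ref{counts}(a) to the indicator function of $d=2$, we get $H_P(2)\leq4$. By Lemmas~\ref{artinian}(d) and~\ref{growth}(b),
\begin{equation}\label{caseb}
X\leq|\{d\geq2\mid H_P(d)>d\}|,\qquad2\Omega\leq\binom{\delta+1}2+\lceil\delta/2\rceil.
\end{equation}

Assume that $n\geq4$. Taking $\psi(d)=1/d$ in Proposition~\ref{counts}(a), we obtain $X\leq\delta$ from Eq.~\eqref{caseb}. Then
$$
X+\lceil\delta/2\rceil\leq2\delta-1\leq(\delta-1)(n-2)+1,
$$
which gives Eq.~\eqref{target2}.

Assume that $n=3$. The cosets $-a_1$ and $-a_2$ are distinct, so $-a_j\neq r_\delta$ in $F$ for some $j\in\{1,2\}$. Then $D(-a_j)\leq D_{\delta-1}\leq\lfloor\delta/2\rfloor+1$. A point of $Q$ of least degree in the coset $-a_j$ is a sum of copies of $p_1$ and $p_2$. Adding $p_j$ to it, we find a monomial in $t_1,t_2$ of degree at most $\lfloor\delta/2\rfloor+2$ that vanishes in $P$. As $P$ is a quotient of $K[t_1,t_2]$, it follows that $H_P(d)\leq d$ for $d\geq\lfloor\delta/2\rfloor+2$. By Eq.~\eqref{caseb}, $X\leq\lfloor\delta/2\rfloor$ and $X+2\Omega\leq\delta+\binom{\delta+1}2$. This is Eq.~\eqref{target2} for $n=3$.
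\end{proof}

\begin{proposition}\label{delta1}
If $\delta=1$, then $\beta_i(G)\leq N_i(w)+2\binom{w-2}{i-1}$ for all $i\geq1$. If also $m\not\equiv1\bmod w$, then $\beta_i(G)\leq N_i(w)+\binom{w-2}{i-1}$.
\end{proposition}

\begin{proof}
Here $w=n+1$ and $D_1=2$. Put $r=r_1$. By Proposition~\ref{counts} and Lemma~\ref{artinian}(d), we have $U\leq2$ and $X=\tau=0$, and
$$
\beta_i(G)\leq N_i(w)+U\binom{w-2}{i-1}.
$$
This proves the first assertion.

If $r=1$, then no point of $Q$ has first coordinate $1$, so $Q$ misses column $0$ of the coset $r$. Since $D(r)=2$, the point in column $1$ and row $0$ is the only minimal point of $Q$ in that coset. Thus $U\leq1$, and the second assertion holds. The case $r=w-1$ is symmetric.

Now let $2\leq r\leq w-2$ and $m\not\equiv1\bmod w$. From $r=1+(r-1)$ and $r+w=(w-1)+(r+1)$ we see that $Q=\Lambda^+\setminus\{(r,w-r)\}$. So $K[Q]/(t_0,t_n)$ has Hilbert function $(1,n-1,2)$. The module $H_2(t_0,t_n;K[Q])$ is zero, and $H_1(t_0,t_n;K[Q])$ has length $n+2-w=1$. By Lemmas~\ref{koszul} and~\ref{artinian},
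\begin{equation}\label{ringQ}
\beta_i(K[Q])\leq N_i(n)+\binom{n-1}{i-1}.
\end{equation}

Since $m>w$, the description of $Q$ gives $J=\{(\xi,\eta)\in\Lambda^+\mid\xi\geq m\}$. Thus $K[J]$ is a free $K[t_0,t_n]$-module. It has the same Betti numbers as the $K[t_1,\ldots,t_{n-1}]$-module $M=K[J]/(t_0,t_n)K[J]$. A basis of $M$ consists of the $w$ points of $\Lambda$ with $m\leq\xi<m+w$ and $0\leq\eta<w$.

One of these points is $(\xi,0)$ with $w\mid\xi$, and the hypothesis on $m$ says that $\xi\neq m+w-1$. Adding $p_1=(1,w-1)$ to it gives another basis point. So $t_1M\neq0$, and the kernel and cokernel of $t_1$ on $M$ have length at most $w-1=n$. By Lemma~\ref{koszul},
\begin{equation}\label{idealJ}
\beta_{i-1}(K[J])\leq n\binom{n-2}{i-1}+n\binom{n-2}{i-2}=n\binom{n-1}{i-1}.
\end{equation}
Lemma~\ref{presentation} gives $\beta_i(G)\leq\beta_i(K[Q])+\beta_{i-1}(K[J])$. Adding Eqs.~\eqref{ringQ} and~\eqref{idealJ}, we get $\beta_i(G)\leq N_i(n+1)+\binom{n-1}{i-1}$, which is the second assertion.
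\end{proof}

The conjecture of Herzog and Stamate follows, in all homological degrees.

\begin{theorem}\label{interval-main}
For every numerical semigroup $\Gamma$ and every $i\geq1$,
$$
\beta_i(G_\Gamma)\leq\beta_i(G_{\tG})\quad\mbox{and}\quad\beta_i(K[\Gamma])\leq\beta_i(K[\tG]).
$$
\end{theorem}

\begin{proof}
One always has $\beta_i(K[\Gamma])\leq\beta_i(G_\Gamma)$, and equality holds for semigroups generated by an interval \cite[Proposition~2.5]{HS}. So it suffices to prove the first inequality. It is trivial for $\Gamma=\mathbb{N}$. If $n=1$, then $G_\Gamma$ is a hypersurface ring and $\beta_1(G_{\tG})\geq1$. Thus we may assume that $n\geq2$.

Suppose that $W\geq m$. Then $\tG=\langle m,\ldots,2m-1\rangle$ has multiplicity and embedding dimension $m$. Theorem~\ref{cone-main} gives $\beta_i(G_\Gamma)\leq N_i(m)=\beta_i(G_{\tG})$.

Suppose that $W<m$. We first note that $\beta_i(G_\Gamma)\leq N_i(w+1)$. For $\delta=0$ this is Proposition~\ref{counts}, as then $U=X=\tau=0$. For $\delta\geq1$ it follows from Propositions~\ref{delta2} and~\ref{delta1}, because $2\binom{w-2}{i-1}\leq w\binom{w-1}{i-1}$.

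If $k\geq2$, then $w+1\leq W$, and Eq.~\eqref{lower} completes the proof. So let $k=1$, that is, $w=W$. If $m\equiv1\bmod W$, then $\beta_i(G_{\tG})=N_i(w+1)$ and we are done. If $\delta=0$, then $\Gamma=\tG$. In all remaining cases, Propositions~\ref{delta2} and~\ref{delta1} and Eq.~\eqref{lower} give
$$
\beta_i(G_\Gamma)\leq N_i(W)+\binom{W-2}{i-1}\leq\beta_i(G_{\tG}).
$$
\end{proof}

\begin{example}
Let $\Gamma=\langle8,9,11,12\rangle$. Here $w=W=4$, $\delta=1$, and $K[Q]$ is the coordinate ring of a smooth rational quartic in $\mathbb{P}^3$, which is not Cohen--Macaulay. By Theorem~\ref{gss}, the Betti numbers of $G_{\tG}$ are $(7,14,11,3)$. The first assertion of Proposition~\ref{delta1} gives only $\beta_1(G_\Gamma)\leq8$. The second bounds the Betti numbers of $G_\Gamma$ by $(7,10,4,0)$, so this refinement is needed in the proof of Theorem~\ref{interval-main}.
\end{example}

\end{document}
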